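\documentclass{amsart}
\usepackage{amssymb}
\usepackage[author-year]{amsrefs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\itlog}{\mathcal{L}}

\title[The LIL and Extremes via It\^o's Formula]{A Martingale Proof of the
Extreme-Value Law for the Brownian LIL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Khoshnevisan, Levin and Shi found that the error in the law of the iterated
logarithm (LIL) for Brownian motion has a Gumbel limit law. We obtain this
by applying It\^o's formula to one explicit process, without local times,
excursions or ergodic theory. The proof also shows that the centering
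constant in their preprint must be changed by $\ln\sqrt{2\pi}$.
\end{abstract}
\maketitle

\section{Introduction}

Consider a standard Brownian motion $B$, and write $\itlog_2t=\ln\ln t$ and
$\itlog_{k+1}t=\ln\itlog_kt$. For $t>e$ set
\begin{equation}
  R_1(t)=\sup_{s\ge t}\frac{B(s)}{\sqrt{2s\itlog_2s}},\qquad
  R_2(t)=\sup_{s\ge t}\frac{|B(s)|}{\sqrt{2s\itlog_2s}}.
\end{equation}
By the law of the iterated logarithm of \ocite{khintchine}, both quantities
decrease to $1$ a.s. \ocite{kls} discovered that their fluctuations are
governed by the Gumbel distribution function $\Lambda(x)=\exp(-e^{-x})$.
This note gives a short proof of their theorem, in the following corrected
form.

\begin{theorem}\label{main}
For every real $x$,
\begin{align}
  \lim_{t\to\infty}\P\left\{2\itlog_2t\,\bigl(R_1(t)-1\bigr)
    -\frac32\itlog_3t+\itlog_4t+\ln\left(3\sqrt\pi\right)\le x\right\}
    &=\Lambda(x),\label{one}\\
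  \lim_{t\to\infty}\P\left\{2\itlog_2t\,\bigl(R_2(t)-1\bigr)
    -\frac32\itlog_3t+\itlog_4t+\ln\left(\frac{3\sqrt\pi}{2}\right)\le x\right\}
    &=\Lambda(x).\label{two}
\end{align}
\end{theorem}

Theorem 1.1 of \ocite{kls} has $3/\sqrt2$ and $3/(2\sqrt2)$ in place of
$3\sqrt\pi$ and $3\sqrt\pi/2$. [All our references are to the preprint of
November 2004; we have not compared its statements with those of the journal
version.] \emph{With those constants the statement is false}: by
Theorem~\ref{main}, both limits then equal $\exp(-e^{-x}/\sqrt{2\pi})$.
Nothing else in the statement changes. Section~\ref{sec:constant} locates the
missing factor.

Our estimate also gives the strong law of the same paper. The upper half of
that law was originally taken from the integral test of \ocite{erdos}, which
we will not need.

\begin{theorem}\label{strong}
For $\kappa=1,2$,
\begin{equation}
  \lim_{t\to\infty}\frac{\itlog_2t}{\itlog_3t}\bigl(R_\kappa(t)-1\bigr)
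  =\frac34\qquad\text{a.s.}
\end{equation}
\end{theorem}

Like the original proof, ours works with the Ornstein--Uhlenbeck process
\begin{equation}
  X(r)=e^{-r/2}B(e^r)\qquad(r\ge0).
\end{equation}
Following \ocite{motoo}, \ocite{kls} cut $X$ into i.i.d.\ pieces at inverse
local times, find the law of the maximum of a piece by a time change and
It\^o's excursion theory, and return to real time by the ergodic theorem.
We replace these steps by stopping one process, which vanishes on the
boundary and is nearly a martingale. The only tools are It\^o's formula and
calculus.

Exponential approximations like our Proposition~\ref{key} are well known in
asymptotic form. See \ocite{newell} for diffusions and constant levels,
\ocite{cuzick} and \ocite{husler} for Gaussian processes and moving
boundaries, and \ocite{aldous} for the heuristics. The ingredients of our
proof are also classical. The martingale $h(X(r))-r$ below is the usual means
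of computing expected passage times; \ocite{novikov} uses its analogue for
autoregressive sequences. Martingales that are constant along a curved
boundary are the method of \ocite{rs}, and cancelling a drift with a small
correction is the perturbed test function idea of \ocite{kurtz}. We have not
seen them combined as in \eqref{N}.

\section{Proof of Theorem~\ref{main}}

Each $X(r)$ is standard normal, and
\begin{equation}\label{sde}
  dX=dW-\tfrac12X\,dr,
\end{equation}
where $W(r)=\int_1^{\exp(r)}s^{-1/2}\,dB(s)$ is a Brownian motion in the
filtration of $B(e^r)$, taken with the usual conditions. We treat
\eqref{one} and \eqref{two} together, by putting
\[
  (Y,b)=(X,-\infty)\ \text{ if }\kappa=1,\qquad
  (Y,b)=(|X|,0)\ \text{ if }\kappa=2.
\]
The letter $C$ denotes absolute constants, which may change from line to line.

Define
\begin{equation}
  h(x)=2\int_0^xe^{y^2/2}\left(\int_b^ye^{-z^2/2}\,dz\right)dy
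  \qquad(x\in\R).
\end{equation}
This function is positive and increasing on $(0,\infty)$. It is even when
$\kappa=2$, so $h(X)=h(Y)$ in both cases. Since $h''=xh'+2$, It\^o's formula
gives
\begin{equation}\label{ito}
  d\,h(X)=dr+h'(X)\,dW.
\end{equation}
By l'H\^opital's rule,
\begin{equation}\label{asy}
  \frac1{h(y)}\sim\frac{\kappa}{2\sqrt{2\pi}}\,ye^{-y^2/2}\qquad(y\to\infty).
\end{equation}

\begin{lemma}\label{bounds}
Let $y\ge2$ and $r\ge0$. Then $h'(X(r))$ is bounded on $\{Y(r)\le y\}$ by a
constant that depends only on $y$, and
\begin{equation}
  1/h(y)\le Cye^{-y^2/2},\qquad
  \E\bigl[\,|h(X(r))|\,;\,Y(r)\le y\bigr]\le Cy.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $1/h$ follows from \eqref{asy}. So does the boundedness of
$h(x)e^{-x^2/2}$ on $[0,\infty)$, and therefore $\{0\le X(r)\le y\}$
contributes at most $Cy$ to the expectation. Symmetry and continuity now
settle the case $\kappa=2$. If $\kappa=1$ and $x\le0$, then
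$0<h'(x)=2\int_0^\infty e^{xw-w^2/2}\,dw\le\sqrt{2\pi}$ and hence
$|h(x)|\le\sqrt{2\pi}\,|x|$. This settles the other case.
\end{proof}

The next estimate says that a high boundary $u$ is crossed at rate $1/h(u)$.
It contains all the probability in the proof.

\begin{proposition}\label{key}
Let $0\le T<S\le\infty$, and let $u:[T,\infty)\to[2,\infty)$ be
nondecreasing and continuously differentiable. Put
$\rho=u(T)^2e^{-u(T)^2/2}$. Then
\begin{equation}
  \left|\P\bigl\{Y(r)\le u(r)\text{ for all }r\in[T,S)\bigr\}
  -\exp\left(-\int_T^S\frac{dr}{h(u(r))}\right)\right|\le C\rho.
\end{equation}
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $S<\infty$. For $r\in[T,S]$ let
$A_r$ be the event that $Y\le u$ throughout $[T,r]$, and let
\[
  g(r)=\frac1{h(u(r))},\qquad a(r)=\exp\left(-\int_r^Sg\right),\qquad
  m(r)=\E\bigl[h(X(r));A_r\bigr].
\]
We must show that $|\P(A_S)-a(T)|\le C\rho$. Note that $a'=ag$, and consider
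\begin{equation}\label{N}
  N(r)=a(r)-a'(r)\,h(X(r))=a(r)\left(1-\frac{h(Y(r))}{h(u(r))}\right).
\end{equation}
The second expression shows that $N(r)=0$ when $Y(r)=u(r)$. The first,
together with \eqref{ito}, shows that
\begin{equation}\label{dN}
  dN=-a''\,h(X)\,dr-a'\,h'(X)\,dW.
\end{equation}

Let $\tau=\inf\{r\ge T:Y(r)>u(r)\}$. On the event $A_T$, integrate
\eqref{dN} from $T$ to $\tau\wedge S$, and take expectations. The stochastic
integral has mean zero, because its integrand is bounded
(Lemma~\ref{bounds}). By path continuity, $\{\tau\ge r\}=A_r$ for $r>T$, and
$N(\tau\wedge S)=0$ on $A_T\setminus A_S$. Therefore
\[
  \E[N(S);A_S]=\E[N(T);A_T]-\int_T^Sa''m\,dr.
\]
Since $a(S)=1$, this is the identity
\begin{equation}\label{identity}
  \P(A_S)-a(T)\P(A_T)=a'(S)m(S)-a'(T)m(T)-\int_T^Sa''m\,dr.
\end{equation}

It remains to bound the error terms. First,
$1-\P(A_T)\le2e^{-u(T)^2/2}\le\rho$. Next, $y^2e^{-y^2/2}$ decreases on
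$[2,\infty)$, so Lemma~\ref{bounds} gives
\[
  |m|\le Cu\qquad\text{and}\qquad ug\le C\rho\qquad\text{on }[T,S].
\]
As $0<a\le1$, it follows that $|a'm|\le C\rho$. Finally, $a''=a'g+ag'$ with
$a'\ge0\ge g'$, whence $|a''m|\le C(uga'-ug')$. Here
$\int_T^Suga'\,dr\le C\rho\,[a(S)-a(T)]\le C\rho$, and integration by parts
gives
\[
  -\int_T^Sug'\,dr\le u(T)g(T)+\int_{u(T)}^\infty\frac{dy}{h(y)}\le C\rho.
\]
Insert these bounds in \eqref{identity} to finish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $T=\ln t$ and $\ell=\ln T=\itlog_2t$. Let $\beta=\beta(t)$ satisfy
$\beta\to\infty$ and $\beta^2/\ell\to0$ as $t\to\infty$. Define $\e$ and $u$
by
\[
  1+\e=\left(1+\frac{\beta}{2\ell}\right)^2,\qquad
  u(r)=\sqrt{2(1+\e)\ln r}.
\]
Then $\e\to0$ and $\e\ell=\beta+o(1)$. The substitution $s=e^r$ shows that
$2\ell(R_\kappa(t)-1)\le\beta$ if and only if $Y\le u$ on $[T,\infty)$.
For large $t$ we have $u(T)\ge\sqrt{2\ell}\ge2$, so Proposition~\ref{key}
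yields
\begin{equation}\label{approx}
  \P\bigl\{2\ell(R_\kappa(t)-1)\le\beta\bigr\}=e^{-I}+O(\ell e^{-\ell}),
  \quad\text{where}\quad I=\int_T^\infty\frac{dr}{h(u(r))}.
\end{equation}
Since $u(r)\ge\sqrt{2\ell}\to\infty$, we can apply \eqref{asy} uniformly in
$r\ge T$. With the substitution $r=\exp(\ell+w/\e)$, this gives
\[
  I\sim\frac{\kappa}{2\sqrt\pi}\int_T^\infty\frac{\sqrt{\ln r}}{r^{1+\e}}\,dr
  =\frac{\kappa}{2\sqrt\pi}\cdot\frac{\sqrt\ell\,e^{-\e\ell}}{\e}
  \int_0^\infty\sqrt{1+\frac{w}{\e\ell}}\;e^{-w}\,dw.
\]
The last integral tends to $1$ because $\e\ell\to\infty$. Thus
\begin{equation}\label{I}
  I\sim\frac{\kappa}{2\sqrt\pi}\cdot\frac{\ell^{3/2}e^{-\beta}}{\beta}.
\end{equation}
Now choose
\[
  \beta=\frac32\ln\ell-\ln\ln\ell-\ln\left(\frac{3\sqrt\pi}{\kappa}\right)+x.
\]
Then $\beta\sim\frac32\ln\ell$ and
$\ell^{3/2}e^{-\beta}=(3\sqrt\pi/\kappa)\,e^{-x}\ln\ell$, so $I\to e^{-x}$.
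Hence \eqref{approx} gives \eqref{one} when $\kappa=1$, and \eqref{two} when
$\kappa=2$.
\end{proof}

\section{Proof of Theorem~\ref{strong}}

As in \ocite{kls}, we use the Borel--Cantelli lemma along a subsequence, and
then monotonicity. Fix $c>0$ and take $\beta=c\ln\ell$ in \eqref{approx}.
By \eqref{I},
\[
  I\sim\frac{\kappa}{2c\sqrt\pi}\cdot\frac{\ell^{(3/2)-c}}{\ln\ell}.
\]
Define $t_n$ by $\itlog_2t_n=e^{\sqrt n}$. Along this sequence the error
terms in \eqref{approx} are summable. If $c<3/2$, then $I\ge n$ eventually,
so $e^{-I}$ is summable. If $c>3/2$, then
$1-e^{-I}\le I\le e^{-(c-3/2)\sqrt n}$ eventually, so $1-e^{-I}$ is summable.
Letting $c$ run through the positive rationals other than $3/2$, we conclude
that
\[
  \lim_{n\to\infty}\frac{R_\kappa(t_n)-1}{\sqrt n\,e^{-\sqrt n}}=\frac34
  \qquad\text{a.s.}
\]
For $t\in[t_n,t_{n+1}]$ we have
$R_\kappa(t_{n+1})\le R_\kappa(t)\le R_\kappa(t_n)$. Moreover,
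$\itlog_3t/\itlog_2t\sim\sqrt n\,e^{-\sqrt n}$ uniformly on this interval,
because $\sqrt{n+1}-\sqrt n\to0$. This proves the theorem.\qed

\section{The Centering Constant}\label{sec:constant}

The proofs above do not depend on this section. Its purpose is to explain why
our constants differ from those of \ocite{kls}.

Let $\sigma$ be the inverse local time of $X$ at zero, and let $M_j$ be the
maximum of $X$ on $[\sigma(j),\sigma(j+1)]$. Lemma 2.1 of that paper replaces
$\sup_{r\ge\sigma(n)}X(r)/\sqrt{2\ln r}$ by
$\sup_{j\ge n}M_j/\sqrt{2\ln j}$, and claims an error that is $o(1/\ln n)$.
However, as is shown there, $\sigma(j)/j\to\sqrt{2\pi}$ a.s. Consequently,
uniformly for $r\in[\sigma(j),\sigma(j+1)]$,
\begin{equation}
  \frac1{\sqrt{2\ln r}}=\frac1{\sqrt{2\ln j}}
  \left(1-\frac{\ln\sqrt{2\pi}+o(1)}{2\ln j}\right)\qquad\text{a.s.}
\end{equation}
The supremum is afterwards multiplied by $2\ln n$, so this correction is not
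negligible. Its size matches the discrepancy between the two statements:
\[
  \ln\left(3\sqrt\pi\right)=\ln\left(3/\sqrt2\right)+\ln\sqrt{2\pi}.
\]
A bounded shift of the centering does not affect the strong law.

\begin{remark}
The normalization in Proposition~\ref{key} can be checked against a classical
result. Take $\kappa=1$, $T=0$, and the constant boundary
\[
  u=\frac{2\ln S+\frac12\itlog_2S+x}{\sqrt{2\ln S}}.
\]
As $S\to\infty$ we have $u^2/2=\ln S+\frac12\itlog_2S+x+o(1)$, so
$S/h(u)\to e^{-x}/\sqrt{4\pi}$ by \eqref{asy}. Therefore
\begin{equation}
  \lim_{S\to\infty}\P\left\{\sqrt{2\ln S}\sup_{0\le r\le S}X(r)
  -2\ln S-\frac12\itlog_2S\le x\right\}
  =\exp\left(-\frac{e^{-x}}{\sqrt{4\pi}}\right).
\end{equation}
This is the Ornstein--Uhlenbeck form of the theorem of \ocite{de}, with its
known constant.
\end{remark}

\begin{bibdiv}
\begin{biblist}

\bib{aldous}{book}{
  author={Aldous, David},
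  title={Probability Approximations via the Poisson Clumping Heuristic},
  publisher={Springer},
  place={New York},
  date={1989},
}

\bib{cuzick}{article}{
  author={Cuzick, Jack},
  title={Boundary crossing probabilities for stationary Gaussian processes
    and Brownian motion},
  journal={Trans. Amer. Math. Soc.},
  volume={263},
  date={1981},
  pages={469--492},
}

\bib{de}{article}{
  author={Darling, D. A.},
  author={Erd\H{o}s, P.},
  title={A limit theorem for the maximum of normalized sums of independent
    random variables},
  journal={Duke Math. J.},
  volume={23},
  date={1956},
  pages={143--155},
}

\bib{erdos}{article}{
  author={Erd\H{o}s, P.},
  title={On the law of the iterated logarithm},
  journal={Ann. of Math. (2)},
  volume={43},
  date={1942},
  pages={419--436},
}

\bib{husler}{article}{
  author={H\"usler, J.},
  title={Extreme values and high boundary crossings of locally stationary
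    Gaussian processes},
  journal={Ann. Probab.},
  volume={18},
  date={1990},
  pages={1141--1158},
}

\bib{khintchine}{book}{
  author={Khintchine, A.},
  title={Asymptotische Gesetze der Wahrscheinlichkeitsrechnung},
  publisher={Springer},
  place={Berlin},
  date={1933},
}

\bib{kls}{article}{
  author={Khoshnevisan, Davar},
  author={Levin, David A.},
  author={Shi, Zhan},
  title={An extreme-value analysis of the LIL for Brownian motion},
  journal={Electron. Comm. Probab.},
  volume={10},
  date={2005},
  pages={196--206},
  note={Preprint of November 2004: arXiv:math/0411376},
}

\bib{kurtz}{article}{
  author={Kurtz, Thomas G.},
  title={A limit theorem for perturbed operator semigroups with applications
    to random evolutions},
  journal={J. Funct. Anal.},
  volume={12},
  date={1973},
  pages={55--67},
}

\bib{motoo}{article}{
  author={Motoo, Minoru},
  title={Proof of the law of iterated logarithm through diffusion equation},
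  journal={Ann. Inst. Statist. Math.},
  volume={10},
  date={1959},
  pages={21--28},
}

\bib{newell}{article}{
  author={Newell, G. F.},
  title={Asymptotic extreme value distribution for one-dimensional diffusion
    processes},
  journal={J. Math. Mech.},
  volume={11},
  date={1962},
  pages={481--496},
}

\bib{novikov}{article}{
  author={Novikov, A. A.},
  title={On the first exit time of an autoregressive process beyond a level
    and an application to the ``change-point'' problem},
  journal={Theory Probab. Appl.},
  volume={35},
  date={1990},
  pages={269--279},
}

\bib{rs}{article}{
  author={Robbins, Herbert},
  author={Siegmund, David},
  title={Boundary crossing probabilities for the Wiener process and sample
    sums},
  journal={Ann. Math. Statist.},
  volume={41},
  date={1970},
  pages={1410--1429},
}

\end{biblist}
\end{bibdiv}
\end{document}
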